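\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\P{\mathcal{P}}
\def\C{\mathcal{C}}
\def\J{\mathcal{J}}
\def\F{\mathcal{F}}
\def\1{{\bf 1}}
\def\KL{{\rm KL}}
\def\Aff{{\rm Aff}}
\def\lI{\ell^{\rm I}}
\def\lII{\ell^{\rm II}}

\title{The Privacy Cost of Exact Convergence in Distributed Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in distributed optimization reveal their objective functions through the messages they exchange, and noise that hides this information usually moves the limit away from the optimum. Wang and Nedi\'c proposed to keep both exact convergence and differential privacy by comparing only objectives whose gradients agree near the minimizer. We determine when this is possible. Let adjacent gradients differ by at most $\eta(r)r$ at distance $r$ from the minimizer, with $\eta$ nondecreasing. For smooth, strongly convex problems with $m$ agents and $0<\beta<1-1/m$, we prove that exact convergence is compatible with $(\epsilon,\beta)$-differential privacy for some finite $\epsilon$ if and only if $\int_0^1\eta(r)^2dr/r<\infty$. In that case a gradient-tracking method on a general directed graph achieves both, and it converges linearly. For the adjacency of Wang and Nedi\'c with a fixed radius, and for bounded condition number, its Kullback--Leibler privacy budget is optimal up to a constant factor among all protocols. We also show that no exactly convergent protocol has pure $\epsilon$-differential privacy. Hence the infinite-horizon guarantee of Wang and Nedi\'c does not hold as stated, and the slack $\beta>0$ in our guarantee is necessary.
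\end{abstract}

\section{Introduction}

Many tasks in sensing, control, and machine learning require $m$ agents to solve
\begin{equation}\label{eq:problem}
\min_{\theta\in\R^d}F(\theta)\triangleq\frac1m\sum_{i=1}^m f_i(\theta),
\end{equation}
where only agent $i$ knows $f_i$ and each agent talks only to its neighbors. Distributed gradient methods combine local descent with averaging \cite{NO}. With gradient tracking they converge linearly on directed graphs \cite{XK,PSXN}. Their messages, however, expose local gradients, from which training data can be reconstructed \cite{ZLH}.

Differential privacy (DP) \cite{DR} protects against such inference, usually at a cost in accuracy. Huang, Mitra, and Vaidya \cite{HMV} obtain a finite privacy budget and converge to a neighborhood of the optimum. Ding et al.\ \cite{Ding} obtain linear convergence to a perturbed point, and recent work refines this trade-off \cite{XLC,MQL}. Impossibility results are known for message perturbation of stable dynamics \cite{NTC} and for gradient tracking \cite{HWSDS}. In these works adjacent problems may have different minimizers, so an exact answer would itself distinguish them.

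Wang and Nedi\'c \cite{WN} remove this obstruction by requiring adjacent gradients to agree on a ball around the minimizer $\theta^*$. They give two algorithms with decaying coupling and growing Laplace noise. They state that both converge almost surely to an optimal solution, with polynomial rate estimates, and that both are $\epsilon$-differentially private over infinitely many iterations. To our knowledge this is the strongest claim made in this model. (Related guarantees for stochastic problems under local DP, such as \cite{CW}, concern a different model, which we do not study.) It is natural to ask how much agreement near $\theta^*$ is needed, how small the budget can be, and whether convergence can be linear.

In this paper we let adjacent gradients differ by $\eta(r)r$ at distance $r$ from $\theta^*$. Agreement on a ball is the case in which $\eta$ vanishes near zero. The main contributions are the following:
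1)~We give a gradient-tracking method that converges linearly to the exact minimizer and is $(\epsilon,\beta)$-differentially private for every $\beta>0$, provided $\int_0^1\eta^2dr/r<\infty$. It needs neither bounded gradients nor agreement on a ball, and its budget does not depend on the graph. We also treat convex problems, with rate $O(1/k)$;
2)~We prove that this condition is necessary for all protocols. If it fails, then $\beta\ge1-1/m$, which is the level reached by letting all agents but one publish their objectives;
3)~We prove lower bounds on the budget. For agreement on a ball of radius $\delta$, initial distance $R$ with $R/\delta$ large, and bounded condition number, the optimal Kullback--Leibler budget is of order $(d/m)\log(R/\delta)$;
4)~We prove that $\epsilon$ must grow like $\log(1/\beta)$ or faster. This rules out pure DP and disproves the infinite-horizon statements in Theorems 2 and 4 of \cite{WN}.

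Several ingredients come from earlier work. The algorithm is Push-Pull \cite{XK,PSXN} with Gaussian gradient perturbation \cite{BST} and geometrically decaying noise \cite{HMV,Ding}. Summing the tracking variable follows \cite{Pu}, and bounding the privacy loss along the realized trajectory is in the spirit of \cite{RRUV}. The lower bounds use the round-by-round argument of Kushilevitz \cite{Ku}, stopping arguments of the kind in \cite{MPR}, and the direct-sum method of \cite{BJKS}. What we add is a multiscale family of convex problems to which these arguments apply, and a maximal inequality that lets the direct sum tolerate the slack $\beta$.

Sec.~\ref{sec:pre} sets up the problem. Sec.~\ref{sec:alg} presents and analyzes the algorithm. Sec.~\ref{sec:lower} proves the lower bounds, and Sec.~\ref{sec:concl} discusses what remains open. Longer proofs are in the Appendix.

{\bf Notations:} We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|X\|_p=(\E\|X\|^p)^{1/p}$, and $\1$ for the all-ones vector. Logarithms are natural. For laws with densities $\ell,\ell'$, the affinity is $\Aff=\int\sqrt{\ell\ell'}$ and the squared Hellinger distance is $H^2=\int(\sqrt\ell-\sqrt{\ell'})^2=2-2\Aff$. The Kullback--Leibler divergence satisfies $\KL\ge H^2$. Mutual information is denoted by $I(\cdot\,;\cdot)$, and {\it a.s.}\ means almost surely.

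\section{Problem Formulation and Preliminaries}\label{sec:pre}

\subsection{On distributed optimization}

A problem is a tuple $\P=(f_1,\dots,f_m)$. The class $\C=\C(\mu,L,R)$ consists of the problems in which every $\nabla f_i$ is $L$-Lipschitz, $F$ is $\mu$-strongly convex, $\|\theta^*\|\le R$, and $\|\nabla f_i(\theta^*)\|\le LR$ for all $i$. The individual $f_i$ need not be convex. Every smooth, strongly convex problem belongs to such a class.

Our algorithm uses a row-stochastic matrix $A$ and a column-stochastic matrix $B$. Their off-diagonal $(i,j)$ entries vanish unless $j$ can send to $i$.

\begin{assumption}\label{as:graph}
There are probability vectors $u,v$ with $u^Tv>0$ such that $A^k\to\1u^T$ and $B^k\to v\1^T$.
\end{assumption}

Such matrices exist on every strongly connected graph. They also exist under the weaker spanning-tree condition of \cite[Assumption 4]{WN}; see \cite{PSXN}. We will use two standard inequalities.

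\begin{lemma}\label{le:gauss}
If $\xi\sim N(0,I_d)$ is independent of $X$ and $p\ge2$, then $\|X+\sigma\xi\|_p^2\le\|X\|_p^2+(d+p)\sigma^2$.
\end{lemma}
\begin{proof}
Let $\phi(t)=\E\|X+\sqrt t\,\xi\|^p$. The Laplacian of $\|x\|^p$ is $p(p+d-2)\|x\|^{p-2}$. The heat equation and Jensen's inequality give $\phi'\le\frac p2(p+d)\phi^{1-2/p}$, that is, $(\phi^{2/p})'\le p+d$.
\end{proof}

\begin{lemma}[Garsia--Neveu, {\cite[Ch.~VI]{DM}}]\label{le:garsia}
Let $0=G_0\le\dots\le G_N$ be predictable. If $Y\ge0$ and $\E[G_N-G_n|\F_n]\le\E[Y|\F_n]$ for all $n$, then $\|G_N\|_p\le p\|Y\|_p$ for $p\ge1$.
\end{lemma}

\subsection{On differential privacy}

A \emph{protocol} is a sequence of messages with values in standard Borel spaces. Each message is sent by a prescribed agent $i$, and its conditional law depends only on $f_i$ and the earlier messages. Agent $i$ draws its estimates $x_i^k$ in the same way, but need not send them. This covers any algorithm whose agents have independent private random sources, including those of \cite{WN}: simultaneous messages can be ordered, and private memory can be integrated out. A protocol is \emph{exact} if $x_i^k\to\theta^*$ in probability for all $i$ and all $\P\in\C$.

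As in \cite{WN}, the adversary sees the sequence $\mathcal O$ of all messages. We write $\PP_\P$ for its law and $\F_n$ for the $\sigma$-field of the first $n$ messages. Fix a nondecreasing function $\eta:(0,\infty)\to[0,2L]$.

\begin{definition}\label{de:adj}
Problems $\P,\P'\in\C$ are adjacent if they agree except for one agent $i$, and
\[
\|\nabla f_i(x)-\nabla f_i'(x)\|\le\eta(\|x-\theta^*\|)\,\|x-\theta^*\|\qquad\text{for all }x\ne\theta^*.
\]
\end{definition}

Adjacent problems have the same minimizer, so the relation is symmetric. The choice $\eta(r)=2L\cdot1_{\{r\ge\delta\}}$ says exactly that the two gradients agree on the ball of radius $\delta$ around $\theta^*$.

\begin{definition}
A protocol is $(\epsilon,\beta)$-differentially private if
\begin{equation}\label{eq:dp}
\PP_\P(O)\le e^\epsilon\,\PP_{\P'}(O)+\beta
\end{equation}
for all adjacent $\P,\P'$ and all events $O$. The case $\beta=0$ is pure DP. The KL budget of the protocol is $D=\sup\KL(\PP_\P\|\PP_{\P'})$, taken over adjacent pairs.
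\end{definition}

A lower bound on $D$ is also a lower bound on every R\'enyi divergence of order above one.

\begin{lemma}\label{le:basic}
Fix a protocol and finitely many problems in $\C$.
\begin{enumerate}
\item[(a)] There is a probability measure $\QQ$ such that $\PP_\P$ has density $\ell_n(\P)=\prod_i\ell_{i,n}(f_i)$ on $\F_n$. Here $\ell_{i,0}=1$, and $\ell_{i,n}$ changes only when agent $i$ speaks.
\item[(b)] If the protocol is exact, and $\P,\P'$ share some $f_i$ but have different minimizers, then $\PP_\P$ and $\PP_{\P'}$ are mutually singular.
\item[(c)] Suppose that $\P,\P'$ differ in at most $j$ agents, and that each single replacement of $f_i$ by $f_i'$ in $\P$ gives a problem adjacent to $\P$. Then $\KL(\PP_\P\|\PP_{\P'})\le jD$. Under $(\epsilon,\beta)$-DP, every $\gamma>0$ and every bounded stopping time $\tau$ satisfy
\[
\PP_\P\big(\ell_\tau(\P)>e^{j(\epsilon+\gamma)}\ell_\tau(\P')\big)\le j\beta/(1-e^{-\gamma}).
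\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Under $\QQ$, draw each message from the average of the finitely many kernels that its sender might use. Then group the conditional densities by sender.

(b) Given the messages, agent $i$ draws $x_i^k$ by the same rule in both problems. Checking which minimizer is closer to $x_i^k$ is therefore a randomized test based on $\mathcal O$, and its errors tend to zero.

(c) By (a), the likelihood ratio is $\PP_\P$-{\it a.s.}\ the product of the ratios for the single replacements. Taking expected logarithms gives the first claim. For $j=1$, the displayed event $O$ satisfies $\PP_{\P'}(O)\le e^{-\epsilon-\gamma}\PP_\P(O)$, so \eqref{eq:dp} gives $\PP_\P(O)\le e^{-\gamma}\PP_\P(O)+\beta$. A union bound handles general $j$.
\end{proof}

\section{A Gradient-Tracking Method for Exact and Private Optimization}\label{sec:alg}

Near $\theta^*$, adjacent gradients are close and little noise is needed to hide their difference. We therefore let the noise shrink at the same rate as the optimization error.

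\medskip\hrule\smallskip
\noindent{\bf Algorithm 1: Gradient tracking with noise matched to the error}
\smallskip\hrule\smallskip
\noindent Parameters: a stepsize $\lambda$ and noise levels $\sigma_k>0$. Initially $x_i^0=y_i^{-1}=\hat g_i^{-1}=0$.

\noindent For $k=0,1,\dots$, each agent $i$ draws an independent $\xi_i^k\sim N(0,I_d)$, receives $B_{ij}y_j^{k-1}$ and $x_j^k$ from its in-neighbors, and sets
\[
\hat g_i^k=\nabla f_i(x_i^k)+\sigma_k\xi_i^k,\qquad
y_i^k=\sum_jB_{ij}y_j^{k-1}+\hat g_i^k-\hat g_i^{k-1},\qquad
x_i^{k+1}=\sum_jA_{ij}x_j^k-\lambda y_i^k .
\]
\hrule\medskip

We stack the agents' vectors as the rows of matrices $x^k,y^k,\hat g^k,\xi^k$, and put $\alpha=\lambda m\,u^Tv$.

\subsection{Convergence analysis}

The first lemma reduces the algorithm to centralized gradient descent with stepsize $\alpha$.

\begin{lemma}\label{le:reduce}
Under Assumption~\ref{as:graph}, there are $\Gamma$ and $\rho\in(0,1)$, depending only on $A,B$, with the following property. For any matrix $g^*$ with $\1^Tg^*=0$, there are row vectors $\hat x^k$, determined by $\hat g^0,\dots,\hat g^{k-1}$, such that
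\[
\hat x^{k+1}=\hat x^k-\frac\alpha m\1^T\hat g^k,\qquad
\|x^k-\1\hat x^k\|\le\lambda\Gamma\Big(\rho^k\|g^*\|+\sum_{l<k}\rho^{k-l}\|\hat g^l-g^*\|\Big).
\]
\end{lemma}
\begin{proof}
Put $\bar A=A-\1u^T$, $\bar B=B-v\1^T$, and $\Pi=I-v\1^T$. The powers of $\bar A$ and $\bar B$ decay geometrically. Define
\[
\pi^{-1}=-(I-\bar B)^{-1}\Pi g^*,\qquad \pi^k=\bar B\pi^{k-1}+\Pi(\hat g^k-g^*).
\]
The sequences $\pi^k-\pi^{k-1}$ and $\Pi y^k$ both start at $\Pi\hat g^0$ and both satisfy $z^k=\bar Bz^{k-1}+\Pi(\hat g^k-\hat g^{k-1})$, so they coincide. Since $\1^Ty^k=\1^T\hat g^k$, we get
\[
y^k=\pi^k-\pi^{k-1}+v\1^T(\hat g^k-g^*).
\]
Hence $\hat x^k=u^Tx^k+\lambda u^T\pi^{k-1}$ satisfies the stated recursion.

The disagreement $c^k=(I-\1u^T)x^k$ satisfies $c^0=0$ and $c^{k+1}=\bar Ac^k-\lambda(I-\1u^T)y^k$. Also $x^k-\1\hat x^k=c^k-\lambda\1u^T\pi^{k-1}$. Unrolling the recursions for $\pi^k$ and $c^k$ gives the bound, for any $\rho<1$ that exceeds the spectral radii of $\bar A$ and $\bar B$.
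\end{proof}

\begin{theorem}\label{th:conv}
Under Assumption~\ref{as:graph}, there is $\lambda_0=\lambda_0(A,B,L,\mu)>0$ such that the following holds for $0<\lambda\le\lambda_0$. Put
\begin{equation}\label{eq:noise}
q=1-\frac{\alpha\mu}4,\qquad \sigma_k=\sqrt{\frac{m\mu}{\alpha d}}\;Rq^k .
\end{equation}
If $p\ge2$, $s\ge\sqrt{1+p/d}$, and $\P\in\C(\mu,L,sR)$, then $\|x_i^k-\theta^*\|_p\le3sRq^k$ for all $i,k$. In particular, $\|x_i^k-\theta^*\|=O(\tilde q^k)$ {\it a.s.}\ for every $\tilde q>q$.
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

Since $s$ is arbitrary, convergence does not require a correct value of $R$.

\subsection{Privacy analysis}

The likelihood ratio depends on the gradient differences along the realized trajectory, so we bound those rather than a worst-case sensitivity.

\begin{lemma}\label{le:loss}
Let $\P'$ differ from $\P$ only in $f_i$. Along the run of Algorithm 1 on $\P$, put
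\[
\Delta_k=\nabla f_i(x_i^k)-\nabla f_i'(x_i^k),\qquad Z=\sum_{k\ge0}\|\Delta_k\|^2/\sigma_k^2 .
\]
Then $\KL(\PP_\P\|\PP_{\P'})\le\frac12\E Z$. If $Z\le\bar Z$ with probability at least $1-\beta/2$, then \eqref{eq:dp} holds with $\epsilon=\bar Z/2+\sqrt{2\bar Z\log(2/\beta)}$.
\end{lemma}
\begin{proof}
All messages are fixed functions of $(\hat g^k)_k$, so it suffices to treat this sequence. Given its past, $x^k$ is determined and $\hat g^k$ is Gaussian. The log-likelihood ratio up to iteration $n$ is therefore $M_n+Z_n/2$, where $Z_n$ is the partial sum of $Z$ and $M_n=\sum_{k\le n}\langle\Delta_k,\xi_i^k\rangle/\sigma_k$. Taking expectations gives the first claim.

For every $t$, the process $\exp(tM_n-t^2Z_n/2)$ has mean one. Hence the event $\{M_n>x,\ Z_n\le\bar Z\}$ has probability at most $e^{-x^2/(2\bar Z)}$ for $x>0$. It follows that the log-likelihood ratio exceeds $\epsilon$ with probability at most $\beta$. This proves \eqref{eq:dp} for events with a finite horizon, and these approximate every event under $\PP_\P+\PP_{\P'}$.
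\end{proof}

Define
\[
\J(R)=\int_0^\infty\eta(r)^2\min\Big\{1,\frac{R^2}{r^2}\Big\}\frac{dr}r .
\]
It is finite if and only if $\int_0^1\eta(r)^2dr/r<\infty$.

\begin{theorem}\label{th:priv}
In the setting of Theorem~\ref{th:conv}, suppose $\J(R)<\infty$. Then over the infinite horizon:
\begin{enumerate}
\item The KL budget of Algorithm 1 satisfies $D\le180\,d\,\J(9R)/(m\mu^2)$.
\item For every $\beta\in(0,1/2]$, Algorithm 1 is $(\epsilon,\beta)$-differentially private with $\epsilon=\bar Z/2+\sqrt{2p\bar Z}$, where
\[
p=\log\frac2\beta,\qquad \bar Z=\frac{200(d+4p)}{m\mu^2}\,\J\Big(4R\sqrt{1+4p/d}\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W(b)=2\int_1^\infty\eta(bt)^2t^{-3}dt$. This function is nondecreasing, and $\int_0^{R}W(b)\,db/b=\J(R)$ by Fubini's theorem. Monotonicity of $\eta$ gives $W(b)\ge\eta(y)^2b^2/y^2$ for $y\ge b$. Considering $y\le b$ and $y>b$ separately, we obtain
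\[
\eta(y)^2y^2\le W(b)\,(b^2+y^4/b^2)\qquad\text{for all }y,b>0 .
\]
Fix $p\ge1$, and put $s=\sqrt{1+4p/d}$ and $b_k=3sRq^k$. Theorem~\ref{th:conv} gives $\|x_i^k-\theta^*\|_{4p}\le b_k$. So $\|\Delta_k\|^2$ has $L^p$ norm at most $2W(b_k)b_k^2$.

We have $q\ge3/4$, because $\lambda_0$ is chosen so that $\alpha\le1/L$. Also $\log(1/q)\ge\alpha\mu/4$ and $W(b_k)\log(1/q)\le\int_{b_k}^{b_k/q}W(b)\,db/b$. Therefore
\[
\|Z\|_p\le\frac{18s^2\alpha d}{m\mu}\sum_kW(b_k)\le\frac{72(d+4p)}{m\mu^2}\,\J(4sR).
\]
The first statement follows from Lemma~\ref{le:loss} with $p=1$. The second follows with $p=\log(2/\beta)$, since $Z>e\|Z\|_p$ has probability at most $e^{-p}$.
\end{proof}

A slower noise schedule handles convex problems. The next result has the hypotheses on the objectives of \cite[Theorem 4]{WN}, without bounded gradients.

\begin{theorem}\label{th:convex}
Let Assumption~\ref{as:graph} hold and let each $\nabla f_i$ be $L$-Lipschitz. Let $F$ be convex with bounded level sets, minimum $F^*$, and solution set $\Theta^*$. Run Algorithm 1 with $\sigma_k=\sigma_0/(k+1)^2$ and with $\lambda$ small enough in terms of $A,B,L$.
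\begin{enumerate}
\item Almost surely, $F(x_i^k)-F^*=O(1/k)$ and ${\rm dist}(x_i^k,\Theta^*)\to0$ for all $i$.
\item For all $\delta,\beta>0$ there is a finite $\epsilon$, depending on $\P$, with the following property. Inequality \eqref{eq:dp} holds whenever $\P'$ replaces one $f_i$ by a function whose gradient is $L$-Lipschitz and equals $\nabla f_i$ within distance $\delta$ of $\Theta^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

\section{Lower Bounds for All Exact Protocols}\label{sec:lower}

Throughout this section, $m\ge2$ and $L\ge3\mu$. We construct problems in which each base-$16$ digit of $\theta^*$ is shared between two teams of agents. Finding a digit will force the teams to leak information about two further bits that have no effect on $\theta^*$.

\subsection{A family of hard problems}

Fix a team size $m_0\le m/2$. For $j\ge1$ put
\[
r_j=16^{1-j}\frac{m_0R}{2m\sqrt d},\qquad
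K_j=\left\lceil\frac{52\,m\mu}{m_0\min\{\eta(r_j/8),\mu\}}\right\rceil ,
\]
where $K_j$ is defined when $\eta(r_j/8)>0$. A \emph{site} is a pair $e=(\nu,j)$ of a coordinate $\nu$ and such a level $j$. We write $K_e=K_j$. Fix a finite set $E$ of sites, and assign two disjoint teams of $m_0$ agents to each site. For $E'\subseteq E$ put $\Sigma(E')=\sum_{e\in E'}K_e^{-2}$.

The data at site $e$ are two bits $z_e=(s_e,t_e)$ and a pair $(a_e,b_e)$ in
\[
S_e=\{(a,b)\in\{0,\dots,2K_e-1\}^2:\ K_e\text{ divides }a+b\}.
\]
This set has $4K_e$ elements, two for each value of $a$. The \emph{digit} of the site is $\vartheta_e=(a_e+b_e)/K_e\in\{0,1,2,3\}$. We write $V=(a_e,b_e)_{e\in E}$ and $z=(z_e)_{e\in E}$.

Let $h$ be the continuous function that equals $c$ on $[c-\frac13,c+\frac13]$ for $c=0,1,2,3$, vanishes outside $[\frac13,\frac{13}3]$, and is linear on the four remaining intervals. Put $h_j(x)=\sum_wh((x-w)/r_j)$, where $w$ ranges over the points $\sum_{l<j}c_lr_l$ with $c_l\in\{0,1,2,3\}$. The problem $(V,z)$ is defined by
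\begin{equation}\label{eq:family}
\partial_\nu f_i(x)=2\mu x_\nu-\frac{2\mu m}{m_0}\sum_{e=(\nu,j)\in E}\frac{r_j}{K_j}\,U_{e,i}(x_\nu).
\end{equation}
Here $U_{e,i}=a_e+s_e(h_j-\vartheta_e)$ if $i$ is in the first team of $e$, $U_{e,i}=b_e+t_e(h_j-\vartheta_e)$ if $i$ is in the second team, and $U_{e,i}=0$ otherwise.

\begin{lemma}\label{le:family}
Every problem $(V,z)$ belongs to $\C$, and $\theta^*_\nu=\sum_{e=(\nu,j)\in E}\vartheta_er_j$. This remains true if members of a team use different bits. Changing any of the bits used by one agent, for that agent only, gives an adjacent problem.
\end{lemma}
\begin{proof}
The summand of $h_j$ indexed by $w$ is supported in $[w,w+13r_j/3]$. These intervals are disjoint, since the points $w$ are at least $16r_j$ apart. For $j\ge2$, each of them lies in $[w,w+r_{j-1}/3]$, on which $h_{j-1}$ is constant and which lies inside an interval of level $j-1$. By induction, at almost every point at most one $h_j'$ is nonzero. Since $|h_j'|\le3/r_j$, the slope of \eqref{eq:family} lies in $[\mu,3\mu]$.

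Let $\theta^*$ be the stated point. Its coordinate $\theta^*_\nu$ exceeds its truncation after level $j$ by at most $r_j/5$. So $h_j=\vartheta_{(\nu,j)}$ within distance $r_j/8$ of $\theta_\nu^*$, and summing \eqref{eq:family} over $i$ gives $\nabla F(\theta^*)=0$. Summing geometric series gives $0\le\theta_\nu^*\le3.2r_1$ and $|\partial_\nu f_i(\theta^*)|\le4.3\mu r_1m/m_0$. Hence the problem is in $\C$.

Finally, let $y=|x_\nu-\theta^*_\nu|$. Changing the bits of agent $i$ changes $\partial_\nu f_i(x)$ by at most
\[
\frac{2\mu m}{m_0}\sum_{j:\,r_j<8y}\frac{3r_j}{K_j}\le\frac6{52}\cdot\frac{16}{15}\cdot8y\,\eta(y)\le\eta(y)y .
\]
Sum the squares over $\nu$ and use the monotonicity of $\eta$.
\end{proof}

Now fix an exact protocol and a set $E'\subseteq E$ of sites that have the same two teams. Call the second team party II and all other agents party I. Fix $(a_e,b_e)$ for $e\notin E'$. Draw the bits outside $E'$ in any way that makes the bits used by the two parties independent; constant bits are allowed. We call the result a \emph{reduced protocol on $E'$}.

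By Lemma~\ref{le:basic}(a), its first $n$ messages have a density $\lI_n\lII_n$, and only one factor changes at each step. By \eqref{eq:family}, $\lI$ depends on the data in $E'$ only through the pairs $(a_e-s_e\vartheta_e,s_e)$, and $\lII$ only through the pairs $(b_e-t_e\vartheta_e,t_e)$.

Suppose that two choices of the data in $E'$ give the same pairs to party I but have different digits. Their second factors $\lII$ and $\hat\ell^{\rm II}$ then satisfy
\begin{equation}\label{eq:sing}
\int\lI_N\min\{\lII_N,\hat\ell^{\rm II}_N\}\,d\QQ\to0\qquad(N\to\infty).
\end{equation}
Indeed, the integral is linear in $\lI_N$, so we may fix the bits of party I. The two laws are then finite mixtures, and each component of one is singular to each component of the other by Lemma~\ref{le:basic}(b).

\subsection{Privacy analysis}

We first show that every site leaks. Below, $N$ is a horizon and $o(1)$ refers to $N\to\infty$.

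\begin{lemma}\label{le:site}
Consider a reduced protocol on $E'$ and a site $e\in E'$. Fix $(a_{e'},b_{e'})$ for $e'\neq e$. For $(a,b)\in S_e$, let $\Psi_n^{st}(a,b)$ be the average of $\sqrt{\lI_n\lII_n}$ over uniform bits on $E'\setminus\{e\}$, with $z_e=(s,t)$. There is a stopping time $\tau\le N$, not depending on $(a,b)$, such that for uniform $(a,b)\in S_e$,
\[
\E_{a,b}\int\big[(\Psi_\tau^{00}-\Psi_\tau^{10})^2+(\Psi_\tau^{00}-\Psi_\tau^{01})^2\big]d\QQ
\ge\frac1{512K_e^2}\Big(\E_{a,b}\int(\Psi_N^{00})^2d\QQ-o(1)\Big).
\]
\end{lemma}
\begin{proof}
Write $K=K_e$ and $\vartheta=(a+b)/K$. The averages factor as
\[
\Psi^{00}=\varphi(a)\psi(b),\qquad\Psi^{10}=\tilde\varphi(a-\vartheta)\psi(b),\qquad\Psi^{01}=\varphi(a)\tilde\psi(b-\vartheta).
\]
Let $\tau$ be the first time at which $\max\varphi>2\min\varphi$ or $\max\psi>2\min\psi$, the extrema being over $\{0,\dots,2K-1\}$. Let $O$ be the event that this happens by time $N$, and set $\tau=N$ off $O$.

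On $O$, suppose by symmetry that $\varphi$ causes the stop. Then $\psi$ did not change at that step, so $\min\psi\ge\frac12\max\psi$. For $0\le a\le2K-2$, let $b\in\{0,\dots,K-1\}$ be congruent to $-a$ modulo $K$. The two pairs
\begin{equation}\label{eq:link}
(a,b)\quad\text{and}\quad(a+1,\,b+K-1)
\end{equation}
lie in $S_e$, and the first entry minus the digit is the same for both. Thus $\varphi(a)$ and $\varphi(a+1)$ are compared with the same value of $\tilde\varphi$. Each element of $S_e$ occurs in \eqref{eq:link} at most twice. By the Cauchy--Schwarz inequality, at time $\tau$,
\[
\frac{(\max\varphi)^2}{8K}\le\sum_{a=0}^{2K-2}\big(\varphi(a+1)-\varphi(a)\big)^2\le4\sum_{(a,b)\in S_e}\big(\varphi(a)-\tilde\varphi(a-\vartheta)\big)^2 .
\]
Since $|S_e|=4K$, the integrand on the left side of the lemma has average at least $(\max\varphi\max\psi)^2/(512K^2)$ on $O$.

Next, $(\Psi^{00}_n)^2$ is an average of geometric means of two densities, so it is a $\QQ$-supermartingale. Hence
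\[
\int_O(\max\varphi_\tau\max\psi_\tau)^2d\QQ\ge\int_O(\Psi^{00}_\tau)^2d\QQ\ge\int_O(\Psi^{00}_N)^2d\QQ .
\]
It remains to bound the integral off $O$. Choose $\hat b\ne b$ with $(a,\hat b)\in S_e$. Off $O$ we have $(\Psi_N^{00})^2\le4\varphi_N(a)^2\min\{\psi_N(b)^2,\psi_N(\hat b)^2\}$. By Jensen's inequality, $\varphi^2$ and $\psi^2$ are at most the factors of the reduced protocol on $\{e\}$ that has uniform bits on $E'\setminus\{e\}$. So this integral tends to zero by \eqref{eq:sing}.
\end{proof}

Different sites have different stopping times. The next lemma allows us to add their contributions.

\begin{lemma}\label{le:max}
Let $z=(z_e)$ be a finite family of independent variables, each with finitely many values. Let $\ell_n(z)$ be the density on $\F_n$ of a law $\PP_z$. Let $\chi_e$ be a mean-zero function of $z_e$ with $|\chi_e|\le1$. For any stopping times $\tau_e\le N$,
\[
\sum_e\int\Big(\E_z\big[\chi_e\sqrt{\ell_{\tau_e}(z)}\big]\Big)^2d\QQ\le1160 .
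\]
\end{lemma}
\begin{proof}
See Appendix C.
\end{proof}

\begin{lemma}\label{le:aff}
There is an absolute constant $C_0$ with the following property. For a reduced protocol on $E'$, draw $V,z,z'$ independently and uniformly on $E'$. Then the affinity on $\F_N$ satisfies
\[
\E\,\Aff(\PP_{V,z},\PP_{V,z'})\le C_0/\Sigma(E')+o(1).
\]
\end{lemma}
\begin{proof}
For fixed $V$, put $\Psi_n(z)=\sqrt{\lI_n\lII_n}$. The first difference in Lemma~\ref{le:site} equals $4\E_z[\chi_e\Psi_{\tau_e}]$ with $\chi_e=1_{\{z_e=00\}}-1_{\{z_e=10\}}$, and the second has the same form. Average Lemma~\ref{le:site} over $V$, sum over $e$, and apply Lemma~\ref{le:max} for each $V$. This gives, with an absolute constant $C$,
\[
\sum_eK_e^{-2}\,\E_V\int\big(\E_z[\Psi_N|z_e=00]\big)^2d\QQ\le C+o(1).
\]
Bessel's inequality gives $\sum_e(\E_z[\Psi_N|z_e=00]-\E_z\Psi_N)^2\le3\E_z\Psi_N^2$, and the right side has integral $3$. Therefore
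\[
\Sigma(E')\,\E_V\int(\E_z\Psi_N)^2d\QQ\le2C+6+o(1).
\]
The last integral is the mean affinity over $z,z'$.
\end{proof}

We can now state the lower bounds. Put
\[
\J_-=\int_0^{R/(48\sqrt d)}\min\{\eta(r),\mu\}^2\,\frac{dr}r .
\]

\begin{theorem}\label{th:lower}
Let $m\ge2$ and $L\ge3\mu$. There is an absolute constant $c>0$ such that every exact protocol, on any graph, has the following properties.
\begin{enumerate}
\item Its KL budget satisfies $D\ge c\,d\,\J_-/(m\mu^2)$.
\item If it is $(\epsilon,\beta)$-differentially private with $\beta\le1/(100m)$, then $\epsilon+2\ge c\,d\,\J_-/(m\mu^2)$.
\item If it is $(\epsilon,\beta)$-differentially private and $\J_->0$, then $\beta\ge e^{-C'(\epsilon+1)}$, where $C'$ depends only on $m,d,\mu,R,\eta$. In particular, $\beta=0$ is impossible.
\item If it is $(\epsilon,\beta)$-differentially private with $\epsilon<\infty$, and $\int_0^1\eta(r)^2dr/r=\infty$, then $\beta\ge1-1/m$.
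\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix D.
\end{proof}

\begin{corollary}\label{co:main}
Let $m\ge2$ and $L\ge3\mu$, and let Assumption~\ref{as:graph} hold.
\begin{enumerate}
\item Let $0<\beta<1-1/m$. An exact $(\epsilon,\beta)$-differentially private protocol with finite $\epsilon$ exists if and only if $\int_0^1\eta(r)^2dr/r<\infty$.
\item Let $\eta=\eta_0\cdot1_{\{r\ge\delta\}}$ with $R/\delta\ge48^2d$. The infimum $D^*$ of the KL budgets of exact protocols satisfies, with absolute constants $c,C>0$,
\[
c\,\frac{d\min\{\eta_0,\mu\}^2}{m\mu^2}\log\frac R\delta\ \le\ D^*\ \le\ C\,\frac{d\,\eta_0^2}{m\mu^2}\log\frac R\delta .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems \ref{th:conv}, \ref{th:priv}, and \ref{th:lower}. In the second statement, $\J(9R)=\eta_0^2(\log(9R/\delta)+\frac12)$ and $\J_-\ge\frac12\min\{\eta_0,\mu\}^2\log(R/\delta)$.
\end{proof}

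\begin{remark}
The integral is finite for $\eta(r)=O(r^a)$ with $a>0$. For $\eta(r)=(\log(1/r))^{-a}$ near zero, it is finite exactly when $a>1/2$. The threshold $1-1/m$ is sharp on strongly connected graphs. Choose one agent at random, let the others send it their objectives, and let it announce $\theta^*$. This protocol is $(0,1-1/m)$-differentially private for every $\eta$.
\end{remark}

\begin{remark}\label{re:WN}
Theorems 2 and 4 of \cite{WN} assert exact convergence together with pure DP over the infinite horizon. The proof of Theorem~\ref{th:lower}(3) uses finitely many problems, whose adjacent gradients agree on a ball around $\theta^*$. So these assertions fail even if $\epsilon$ may depend on the pair of problems.

Definition 1 of \cite{WN}, read literally, also requires the gradients to be constant on the ball, and Theorem 4 there assumes bounded gradients. Both conditions can be met. Take $d=1$, $m\ge3$, $m_0=1$, and one site at level $1$. Delete the term $2\mu x$ from \eqref{eq:family}, and give a third agent the gradient $2\mu m\max\{-R,\min\{x,R\}\}$. Then $F$ is unchanged on $[-R,R]$ up to a constant, and it is convex with bounded level sets. The proof applies without change.

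The gap in \cite{WN} is in the bound on the sensitivity, which is a supremum over all observation sequences. Almost sure convergence does not give a time after which all these sequences keep the iterates near $\theta^*$. We make no claim against the convergence statements of \cite{WN} taken alone.
\end{remark}

\begin{remark}
In \cite{WN} the radius $\delta$ may depend on the pair of problems. With $\eta\equiv2L$, every adjacent pair used for Theorem~\ref{th:lower}(4) has gradients that agree on some ball. Hence no guarantee with $\beta<1-1/m$ holds uniformly in $\delta$. By Theorem~\ref{th:lower}(1), scaling up the noise cannot make the budget arbitrarily small either.
\end{remark}

\section{Conclusions, Discussions, and Future Work}\label{sec:concl}

For strongly convex problems, exact convergence and approximate DP are compatible precisely when $\int_0^1\eta^2dr/r$ is finite. In that case a gradient-tracking method achieves both at a linear rate. Pure DP is unattainable, and each scale between the initial error and the radius of agreement adds to the budget. The lower bounds concern an adversary with unlimited computing power who sees every message. They do not apply when agents have private channels or shared secret keys.

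Some quantitative gaps remain. For agreement on a ball, $\eta_0=2L$, so the bounds in Corollary~\ref{co:main}(2) differ by a factor of order $(L/\mu)^2$. For general $\eta$, the lower bound also omits the scales above $R/(48\sqrt d)$. As $\beta\to0$, Theorem~\ref{th:priv} gives $\epsilon=O(\log\frac1\beta\,\log\log\frac1\beta)$, because $\J(sR)\le\J(R)+4L^2\log s$ for $s\ge1$. The lower bound is of order $\log\frac1\beta$. Finally, we have not determined the optimal budget for the convex problems of Theorem~\ref{th:convex}.

\section*{Appendix}

\subsection*{A. Proof of Theorem \ref{th:conv}}

Apply Lemma~\ref{le:reduce} with $g^*$ the matrix with rows $\nabla f_i(\theta^*)$. Take $\lambda$ small enough that $\alpha\le1/L$ and $q\ge\sqrt\rho$. Put $R_k=sRq^k$, $X_k=\|\hat x^k-\theta^*\|_p$, and $Y_k=\|x^k-\1\hat x^k\|_p$. We prove by induction that
\begin{equation}\label{eq:ind}
X_k\le2R_k,\qquad Y_k\le\frac\mu{2L}R_k .
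\end{equation}

Suppose \eqref{eq:ind} holds for all $l<k$. By Lemma~\ref{le:gauss} and \eqref{eq:noise},
\[
\|\hat g^l-g^*\|_p\le L(\sqrt mX_l+Y_l)+\sigma_l\sqrt{md+p}\le\big(3\sqrt mL+m\sqrt{\mu/\alpha}\big)R_l .
\]
Also $\|g^*\|\le\sqrt mLR_0$. So Lemma~\ref{le:reduce} gives
\[
Y_k\le\frac{\lambda\Gamma}{1-\sqrt\rho}\big(4\sqrt mL+m\sqrt{\mu/\alpha}\big)R_k .
\]
The coefficient is $O(\sqrt\lambda)$ and does not depend on $k,p,s,d,R$. We choose $\lambda_0$ to make it at most $\mu/(2L)$.

Since $x^0=0$, we have $X_0\le R_0+Y_0\le2R_0$. For $k\ge1$, put $l=k-1$ and write
\[
\hat x^k=\hat x^l-\alpha\nabla F(\hat x^l)-\frac\alpha m\sum_i\big(\nabla f_i(x_i^l)-\nabla f_i(\hat x^l)\big)-\frac{\alpha\sigma_l}m\sum_i\xi_i^l .
\]
The gradient step multiplies the distance to $\theta^*$ by at most $1-\alpha\mu$. The first sum contributes at most $\alpha LY_l$ in $L^p$. The last term is Gaussian with covariance $\alpha^2\sigma_l^2I_d/m$ and is independent of the others. By Lemma~\ref{le:gauss},
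\[
X_k^2\le\big((1-\alpha\mu)X_l+\alpha LY_l\big)^2+\frac{(d+p)\alpha^2\sigma_l^2}m
\le\big(4(1-\tfrac34\alpha\mu)^2+\alpha\mu\big)R_l^2\le4q^2R_l^2 .
\]
This proves \eqref{eq:ind}, and hence the moment bound. For $\tilde q>q$, the sum $\sum_k\tilde q^{-2k}\|x_i^k-\theta^*\|^2$ has finite mean, which gives the almost sure rate. \hfill$\square$

\subsection*{B. Proof of Theorem \ref{th:convex}}

Here $C$ denotes constants that depend only on $A,B,L$. Put $\bar x^k=u^Tx^k$, $c^k=x^k-\1\bar x^k$, $z^k=\Pi y^k$, and $\bar g^k=\1^T\hat g^k/m$. Also put $G_k=\|\nabla F(\bar x^k)\|$ and $n_k=\sigma_k\|\xi^k\|+\sigma_{k+1}\|\xi^{k+1}\|$. Choose norms $\|\cdot\|_A$ and $\|\cdot\|_B$ in which $\bar A$ and $\bar B$ contract by a factor $\rho<1$. We have
\[
y^k=z^k+mv\bar g^k,\qquad x^{k+1}-x^k=(A-I)c^k-\lambda y^k,\qquad\|\bar g^k-\nabla F(\bar x^k)\|\le C(\|c^k\|+n_k).
\]
The recursions in the proof of Lemma~\ref{le:reduce} give
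\[
\|c^{k+1}\|_A\le\rho\|c^k\|_A+C\lambda\|y^k\|,\qquad
\|z^{k+1}\|_B\le\rho\|z^k\|_B+C(\|c^k\|+\lambda\|y^k\|+n_k).
\]
So $Y_k=\|c^k\|_A+\sqrt\lambda\|z^k\|_B$ satisfies $Y_{k+1}\le(\rho+C\sqrt\lambda)Y_k+C\lambda G_k+Cn_k$. For small $\lambda$, this implies
\[
Y_{k+1}^2\le\tfrac{1+\rho}2Y_k^2+C(\lambda^2G_k^2+n_k^2).
\]
Next, $\bar x^{k+1}=\bar x^k-\alpha(\nabla F(\bar x^k)+e_k)$ with $\|e_k\|\le C(Y_k/\sqrt\lambda+n_k)$. For $\alpha\le1/L$, smoothness gives
\[
F(\bar x^{k+1})\le F(\bar x^k)-\tfrac\alpha2G_k^2+\tfrac\alpha2\|e_k\|^2\le F(\bar x^k)-\tfrac\alpha2G_k^2+C(Y_k^2+n_k^2).
\]
Put $\Phi_k=F(\bar x^k)-F^*+C_1Y_k^2$, where $C_1$ is a large constant. For small $\lambda$ we obtain
\begin{equation}\label{eq:lyap}
\Phi_{k+1}\le\Phi_k-\tfrac\alpha4G_k^2-Y_k^2+Cn_k^2 .
\end{equation}

The variable $M=\sup_k(k+1)n_k$ is finite {\it a.s.} Work on the event $\{M\le M_0\}$. All further constants are deterministic and may depend on $M_0$, $\P$, and the parameters. By \eqref{eq:lyap}, $\Phi_k$ is bounded, so $\bar x^k$ stays in a compact level set. If that set has diameter at most $H$, convexity gives $HG_k\ge F(\bar x^k)-F^*$. Hence
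\[
\Phi_{k+1}\le\Phi_k-c'\Phi_k^2+C'/(k+1)^2,
\]
and we may decrease $c'>0$ so that $\Phi_k\le1/(4c')$ for all $k$.

Choose $b\ge\Phi_0$ with $c'b^2\ge C'+b$. We claim that $\Phi_k\le b/(k+1)$. If $b/(k+1)\le1/(2c')$, the induction step follows because $x-c'x^2$ is increasing on $[0,1/(2c')]$. Otherwise $b/(k+2)\ge1/(4c')\ge\Phi_{k+1}$. Since $F(x_i^k)-F^*\le2(F(\bar x^k)-F^*)+L\|c^k\|^2$, the first statement follows.

On $\{M\le M_0\}$ the iterates are uniformly bounded. After a deterministic time they are within distance $\delta$ of $\Theta^*$, and then $\Delta_k=0$. Before that time, $\|\Delta_k\|\le2L\,{\rm dist}(x_i^k,\Theta^*)$. So $Z$ has a deterministic bound on this event, the same for every admissible $\P'$. Choose $M_0$ so that the event has probability at least $1-\beta/2$, and apply Lemma~\ref{le:loss}. \hfill$\square$

\subsection*{C. Proof of Lemma \ref{le:max}}

Let $\bar\E$ denote expectation under $\E_z\PP_z$, and put $\Lambda_n(z)=\ell_n(z)/\E_z\ell_n(z)$. For each $z$ this is a bounded nonnegative martingale, and $\E_z\Lambda_n=1$. The sum to be bounded equals $\sum_e\bar\E(\E_z[\chi_e\sqrt{\Lambda_{\tau_e}}])^2$. Take the Doob decomposition $\sqrt{\Lambda_n}=M_n-G_n$, where $M_n$ is a martingale and $G_n$ is predictable and nondecreasing, with $G_0=0$. For a function $X$ of $z$, write $|||X|||=(\E_z|X|^{4/3})^{3/4}$.

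Step I: We show that $\bar\E\,|||G_N|||^2\le64$. Fix $n$ and $z$, and let $Y=\max_{n\le l\le N}\sqrt{\Lambda_l}$. The maximal inequality for nonnegative martingales bounds the conditional probability of $\{Y^2>x\}$ by $\Lambda_n/x$. Integrating gives $\bar\E[Y^{4/3}|\F_n]\le3\Lambda_n^{2/3}$. For $l\ge n$ we have $\bar\E[G_N-G_l|\F_l]\le\sqrt{\Lambda_l}\le\bar\E[Y|\F_l]$. Lemma~\ref{le:garsia}, applied conditionally on $\F_n$, gives
\[
\bar\E[(G_N-G_n)^{4/3}|\F_n]\le3\,(4/3)^{4/3}\Lambda_n^{2/3}.
\]
Average over $z$ and use $\E_z\Lambda_n^{2/3}\le1$. By the triangle and Jensen inequalities,
\[
\bar\E\big[\,|||G_N|||-|||G_n|||\ \big|\ \F_n\big]\le\tfrac43\,3^{3/4}<4 .
\]
The process $|||G_n|||$ is predictable and nondecreasing. A second application of Lemma~\ref{le:garsia}, with $p=2$, proves the claim.

Step II: Fix the messages, and let $\sum_ec_e^2=1$. Summation by parts gives
\[
\sum_ec_e\chi_eG_{\tau_e}=\sum_{n=1}^N(G_n-G_{n-1})\sum_{e:\,\tau_e\ge n}c_e\chi_e\le G_N\max_n\Big|\sum_{e:\,\tau_e\ge n}c_e\chi_e\Big| .
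\]
The $\tau_e$ are now fixed numbers. So the inner sums are partial sums, in a fixed order, of independent mean-zero functions of $z$. The full sum has fourth moment at most $3$. By Doob's inequality, the maximum has $L^4$ norm at most $\frac43\,3^{1/4}<2$. H\"older's inequality and maximization over $(c_e)$ give
\[
\sum_e(\E_z[\chi_eG_{\tau_e}])^2\le4|||G_N|||^2 .
\]
In the same way, $\sum_e(\E_z[\chi_eM_N])^2\le4|||M_N|||^2\le4(1+|||G_N|||)^2$.

Step III: Each $\E_z[\chi_eM_n]$ is a martingale, so its second moment at $\tau_e$ is at most its second moment at $N$. The required sum is therefore at most $2\cdot4\cdot81+2\cdot4\cdot64=1160$. \hfill$\square$

\subsection*{D. Proof of Theorem \ref{th:lower}}

For statements 1)--3), take $m_0=\lfloor m/2\rfloor$ and use the same two teams at every site. Then $r_1/8\ge R/(48\sqrt d)$ and $K_j\le159\mu/\min\{\eta(r_j/8),\mu\}$. Since $\eta$ is nondecreasing,
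\begin{equation}\label{eq:sum}
\sup_E\Sigma(E)\ge\frac{d\,\J_-}{159^2\mu^2\log16}.
\end{equation}
Put $\bar\epsilon=m(\epsilon+\log2)$. By Lemmas \ref{le:basic}(c) and \ref{le:family}, for all $V,z,z'$ we have $\KL(\PP_{V,z}\|\PP_{V,z'})\le mD$. Under $(\epsilon,\beta)$-DP we also have
\begin{equation}\label{eq:tail}
\PP_{V,z}\big(\ell_\tau(V,z)>e^{\bar\epsilon}\ell_\tau(V,z')\big)\le2m\beta .
\end{equation}
We will use one more inequality. Suppose two uniform bits select one of four laws $P_{st}$, whose average is $\bar P$. The mutual information between the bits and the observation is at least $\frac14\sum_{s,t}H^2(P_{st},\bar P)$. By the triangle inequality for $H$, it is at least each of
\begin{equation}\label{eq:MI}
\tfrac1{16}\big(H^2(P_{00},P_{10})+H^2(P_{00},P_{01})\big)\qquad\text{and}\qquad\tfrac18H^2(P_{00},P_{11}).
\end{equation}

{\it Statement 1).} Draw $V$ and $z$ uniformly. The $z_e$ are independent given $V$. Together with convexity of $\KL$, this gives
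\[
\sum_eI(z_e;\mathcal O|V)\le I(z;\mathcal O|V)\le mD .
\]
Apply Lemma~\ref{le:site} to the reduced protocol on $\{e\}$ with uniform bits elsewhere. Here $\int(\Psi_N^{00})^2d\QQ=1$, and the left side of the lemma is a sum of squared Hellinger distances on $\F_\tau$. These are at most the corresponding distances for $\mathcal O$. So \eqref{eq:MI} gives $I(z_e;\mathcal O|V)\ge2^{-13}K_e^{-2}$. Sum over $e$ and use \eqref{eq:sum}.

{\it Statement 2).} From $E$, greedily select $M$ disjoint blocks $E'$ with $2C_0\le\Sigma(E')<2C_0+1$, and discard the other sites. Before discarding, $\Sigma(E)\le(2C_0+1)(M+1)$. Draw $U=(V,z^0,z^1)$ uniformly. For each block and each team, draw a further uniform bit that decides whether the team uses $z^0$ or $z^1$ on that block. Call these $2M$ bits $w$.

Fix one block and the part of $U$ outside it, and leave the other bits of $w$ random. This is a reduced protocol on the block. By Lemma~\ref{le:aff}, the laws for the choices $00$ and $11$ on this block have mean squared Hellinger distance at least $1$. By \eqref{eq:MI} and the independence of the bits,
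\[
I(w;\mathcal O|U)\ge M/8 .
\]

For an upper bound, fix $U$ and a horizon. Let $\ell_w$ be the density given $w$, and let $\bar\ell$ be its average over $w$. If $\ell_w>2e^{\bar\epsilon}\bar\ell$, then $\ell_w>e^{\bar\epsilon}\ell_{w'}$ for at least half of all $w'$. By \eqref{eq:tail}, this has probability at most $4m\beta\le1/25$ given $w$. Always $\ell_w\le4^M\bar\ell$. Letting the horizon grow, we get
\[
I(w;\mathcal O|U)\le\bar\epsilon+\log2+\tfrac1{25}M\log4 .
\]
The two bounds give $M\le15(\bar\epsilon+\log2)$, and so $M+1\le15m(\epsilon+2)$. Now use \eqref{eq:sum}.

{\it Statement 3).} Since $\J_->0$, level $1$ is available. Let $E$ consist of one site at this level, and put $K=K_1$ and $\Lambda=e^{4K\bar\epsilon}$. Write $\lI(a)$ and $\lII(b)$ for the factors when the bits are zero. Let $\tau$ be the first time at which $\max\lI>\Lambda\min\lI$ or $\max\lII>\Lambda\min\lII$. By \eqref{eq:sing}, $\tau$ is finite {\it a.s.}\ under any problem with $z=00$.

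Suppose by symmetry that party I causes the stop, so that $\min\lII_\tau\ge\max\lII_\tau/\Lambda$. Walk in unit steps from a maximizer of $\lI_\tau$ to a minimizer. Some step lowers the value by a factor greater than $e^{2\bar\epsilon}$. The first such step, from $a$ to $a'$, has $\lI_\tau(a)\ge\max\lI_\tau/\Lambda$. Take the two pairs \eqref{eq:link} with first entries $a$ and $a'$. When $s=1$, they give party I the same factor $\tilde\ell$. Then
\[
\text{either}\quad\lI_\tau(a)>e^{\bar\epsilon}\tilde\ell_\tau\qquad\text{or}\quad\tilde\ell_\tau\ge e^{-\bar\epsilon}\lI_\tau(a)>e^{\bar\epsilon}\lI_\tau(a').
\]
In both cases the event in \eqref{eq:tail} occurs for some triple $(V,z,z')$ in which one of $z,z'$ is $00$ and the other is $10$ or $01$. Moreover, this triple has
\[
\ell_\tau(V,z)\ge e^{-\bar\epsilon}\Lambda^{-2}\max\lI_\tau\max\lII_\tau .
\]
There are $16K$ such triples. Sum \eqref{eq:tail} over them at time $\tau\wedge N$, and let $N\to\infty$. This gives $32Km\beta\ge e^{-(8K+1)\bar\epsilon}$, as required.

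{\it Statement 4).} Take $m_0=1$ and assign the $\binom m2$ pairs of agents to the levels cyclically. Let $E_{il}$ be the set of sites of the pair $\{i,l\}$. The integral diverges and $\eta$ is monotone, so every $\Sigma(E_{il})$ tends to infinity as $E$ grows to include all sites.

Draw $V,z,z'$ independently and uniformly, and let $\P=(V,z)$. Obtain $\P_i$ from $\P$ by letting agent $i$ use its bits from $z'$. Obtain $\P_{il}$ by doing this for both $i$ and $l$. Below, $\Pr$ refers to these draws together with the messages on $\P$. Put
\[
O_i=\{\ell_N(\P)\le e^{\epsilon+\gamma}\ell_N(\P_i)\}.
\]
Lemma~\ref{le:basic}(c) gives $\Pr(O_i)\ge1-\beta/(1-e^{-\gamma})$. On $O_i\cap O_l$, the product form of the density gives $\ell_N(\P)\le e^{\epsilon+\gamma}\sqrt{\ell_N(\P)\ell_N(\P_{il})}$. Hence
\[
\Pr(O_i\cap O_l)\le e^{\epsilon+\gamma}\,\E\int\big(\E_{il}\sqrt{\ell_N}\big)^2d\QQ ,
\]
where $\E_{il}$ averages over all bits of agents $i$ and $l$. By Jensen's inequality, the right side can only increase if we average only over the bits in $E_{il}$. Fixing all other data gives a reduced protocol on $E_{il}$. So Lemma~\ref{le:aff} yields
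\[
\Pr(O_i\cap O_l)\le e^{\epsilon+\gamma}C_0/\Sigma(E_{il})+o(1).
\]
Finally, $\sum_i\Pr(O_i)\le1+\sum_{i<l}\Pr(O_i\cap O_l)$. Let $N\to\infty$, then let $E$ grow, and then let $\gamma\to\infty$. We obtain $m(1-\beta)\le1$. \hfill$\square$

\end{document}
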